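\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ga}{\gamma}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Oct}{\mathcal Oct}

\title{Exactly 27 length inequalities define Maskit's domain\\ in genus 2, and $e^{\Theta(g^2)}$ in genus $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maskit's domain for the modular group in genus $g$ is cut out of Teichm\"uller space by finitely many inequalities between lengths of simple closed geodesics. Let $N_g$ be the least number of such inequalities that define it. Maskit proved that $N_2\leq45$ and Griffiths that $N_2\leq27$. We prove that $N_2=27$: each of Griffiths' inequalities gives a different side of the domain. We also show that $\log N_g$ has order exactly $g^2$ as $g\to\infty$.
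\end{abstract}

\setcounter{section}{-1}
\section{Introduction and preliminaries}

Maskit \cite{Mas} obtained a fundamental domain for the modular group of a closed surface by choosing a chain of geodesics one at a time, each as short as possible. He proved that finitely many of the resulting length inequalities imply the rest, and that 45 are enough in genus 2. Griffiths lowered 45 to 27 in \cite{Gri1}, and studied the side-pairing elements in \cite{Gri2}. McShane and Parlier \cite{MP} later investigated the hypersurfaces on which two simple closed geodesics have equal length. For other descriptions of moduli space in genus 2 see Semmler \cite{Sem} and An, Chen, Irmer and Schmutz Schaller \cite{ACIS}. As far as we know, 27 has remained the best upper bound and no lower bound has been given in any genus. Here we find the exact number in genus 2 and the order of its logarithm in large genus.

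Let $\cS$ be a closed oriented hyperbolic surface of genus $g\geq2$. A \emph{geodesic} on $\cS$ is simple and closed, and is identified with its isotopy class. We write $l$ for length and $i$ for geometric intersection number. Homology has coefficients in $\mathbb Z/2$.

A \emph{chain} is a sequence $\ga_1,\dots,\ga_m$ of homologically independent geodesics in which consecutive members meet once and all other pairs are disjoint. It is \emph{standard} if $m=2g$. Every chain extends to a standard one; this is the purpose of independence, which is automatic when $g=2$ and $m\leq4$. The complement of a standard chain is a disc, and any two standard chains differ by a mapping class.

A \emph{competitor} of $\ga_m$ is a geodesic $\alpha$ for which $\ga_1,\dots,\ga_{m-1},\alpha$ is a chain. A standard chain is \emph{minimal} if
\begin{equation}\label{maskit}
l(\ga_m)\leq l(\alpha)\qquad\text{for every $m$ and every competitor $\alpha$ of $\ga_m$.}
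\end{equation}
Fix a standard chain. The \emph{Maskit domain} $\cD_g$ is the closed subset of Teichm\"uller space $\cT_g$ on which this chain is minimal. Only finitely many chains are minimal somewhere on a given compact subset of $\cT_g$.

By a \emph{length inequality} we mean a condition $l(\beta)\leq l(\beta')$, where $\beta,\beta'$ are any two distinct geodesics. It need not have the form \eqref{maskit}. We let $N_g$ be the least size of a system of length inequalities whose solution set is $\cD_g$.

\section{The 27 inequalities and the main results}

In genus 2 we use the notation of \cite{Gri1}. The quotient $\cO$ of $\cS$ by the hyperelliptic involution is a sphere with six cone points of angle $\pi$. Non-dividing geodesics on $\cS$ correspond to \emph{arcs} on $\cO$, that is, to simple geodesic segments joining distinct cone points, and lengths are halved. A standard chain becomes a path of four arcs. It extends uniquely to a cycle $\ga_1,\dots,\ga_6$, in which $\ga_j$ joins the cone points $\omega_j$ and $\omega_{j+1}$, with $\omega_7=\omega_1$. The cycle runs anticlockwise round a hexagon $\cH$, and the other hexagon is $\ol\cH$.

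For $j<k$ let $\beta_{j,k}$ be the arc from $\omega_j$ to $\omega_k$ in $\cH$. Let $\beta^6_{j,k}$ be the arc that leaves $\omega_j$ in $\cH$, crosses $\ga_6$, and reaches $\omega_k$ in $\ol\cH$. A bar exchanges the roles of the two hexagons.

\begin{theorem}[Griffiths {\cite[Theorem 1.1]{Gri1}}]\label{griffiths}
The domain $\cD_2$ is defined by the following $4+15+6+2=27$ inequalities:
\begin{enumerate}
\item[\rm(1)] $l(\ga_1)\leq l(\ga_j)$ for $j=2,3,4,5$;
\item[\rm(2)] $l(\ga_2)\leq l(\ga_6)$, and $l(\ga_2)\leq l(\beta),l(\ol\beta)$ for $\beta=\beta_{1,3},\beta_{1,4},\beta_{1,5},\beta_{2,4},\beta_{2,5},\beta_{2,6},\beta^6_{2,5}$;
\item[\rm(3)] $l(\ga_3)\leq l(\beta),l(\ol\beta)$ for $\beta=\beta_{3,5},\beta_{3,6},\beta^6_{3,4}$;
\item[\rm(4)] $l(\ga_4)\leq l(\beta_{4,6}),l(\ol{\beta_{4,6}})$.
\end{enumerate}
\end{theorem}

Griffiths noted that each of these becomes an equality on one of two special orbifolds. That does not decide whether it is needed. For instance, the redundant inequality $l(\ga_1)\leq l(\ga_6)$ has the same property.

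In any genus, let $E(\beta,\beta')\subset\cT_g$ be the set where two distinct geodesics have equal length. It is a connected real analytic submanifold of codimension one \cite[Theorem 1.2]{MP}. We call such a hypersurface $E$ a \emph{side} of $\cD_g$ if, near some point of $E$, the domain is a half-ball bounded by $E$.

\begin{theorem}\label{two}
For each inequality of Theorem~\ref{griffiths} there is a point of $\cT_2$ where it fails and the other $26$ hold strictly. The domain $\cD_2$ has exactly $27$ sides, and $N_2=27$.
\end{theorem}

\begin{theorem}\label{growth}
Let $\varphi=(1+\sqrt5)/2$. For every $g\geq2$,
\[
\frac{\varphi^{(g-2)(g-3)/2}}{(g!)^2}\ \leq\ N_g\ \leq\ 3^{24g^2}.
\]
In particular $e^{g^2/5}\leq N_g\leq e^{27g^2}$ for all large $g$.
\end{theorem}

The upper bound uses only inequalities of the form \eqref{maskit}. It comes from counting intersections in a cut-and-paste argument of the kind Maskit used. The main work is in the lower bound, for which we construct sides. We do not determine $N_g$ exactly for $g\geq3$, or decide whether $g^{-2}\log N_g$ converges.

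For $g\geq3$ the involution reversing every curve of the chain acts nontrivially on $\cD_g$, so a fundamental domain in the strict sense is half of $\cD_g$. One further length inequality cuts out such a half, and it retains at least half of the sides. The order of growth is therefore the same.

Both lower bounds rest on the following observation.

\begin{lemma}\label{sides}
The number of sides of $\cD_g$ is at most $N_g$.
\end{lemma}

\begin{proof}
Take a finite defining system and a side $E$. At each boundary point of $\cD_g$ some member of the system is an equality. Hence one member, say $l(\beta)\leq l(\beta')$, is an equality on a nonempty open subset of $E$. Since $E$ and $E(\beta,\beta')$ are closed connected analytic hypersurfaces, they coincide. Different sides thus require different members.
\end{proof}

\section{Lengths in systems of arcs}

We begin with two orbifolds. The octahedral orbifold $\Oct$ is made from eight equilateral triangles with angles $\pi/4$. Its twelve edges are strictly shorter than all other arcs. Indeed, any other arc crosses a triangle from a vertex to the opposite edge at each of its ends, and an altitude is longer than half an edge.

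\begin{lemma}\label{oct}
The derivatives $u_e$ of the twelve edge lengths identify the tangent space of $\cT_2$ at $\Oct$ with
\[
V=\Bigl\{u\in\R^{12}:\ \sum_{e\ni v}u_e=0\ \text{ for each vertex }v\Bigr\}.
\]
For distinct edges $e,f$ the function $u_e-u_f$ is not identically zero on $V$.
\end{lemma}

\begin{proof}
Nearby orbifolds are described by their edge lengths, subject to the six cone angles being $\pi$. Consider a face with edges $x,y,z$. By the cosine rule, the derivative at $\Oct$ of the angle opposite $x$ is $K(u_x-(u_y+u_z)/\sqrt2)$, for a constant $K>0$. So the cone angle at $v$ has derivative $K(B_v-\sqrt2A_v)$, where $A_v$ is the sum of $u$ over the four edges at $v$, and $B_v$ is its sum over the equator surrounding $v$.

Let $U$ be the sum of all the $u_e$. If $v'$ is antipodal to $v$ then $A_v+A_{v'}+B_v=U$. If the six derivatives vanish, this gives $(1+\sqrt2)B_v=U$. Summing over the three equators gives $U=0$, so all $B_v$ and $A_v$ vanish. Conversely, if all $A_v$ vanish then so do $U$ and all $B_v$. The kernel of the derivative of the cone angles is therefore $V$. It has dimension six, because the edge graph is connected and not bipartite, so the implicit function theorem applies.

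An edge $e$ lies on two 4-cycles with no other common edge. One of them avoids $f$. Alternate weights $\pm1$ on it give $u\in V$ with $u_e\neq u_f$.
\end{proof}

\begin{lemma}\label{hexagon}
There is a point of $\cD_2$ at which exactly one of the $27$ inequalities is an equality, namely $l(\ga_3)=l(\beta)$ with $\beta$ either $\beta^6_{3,4}$ or $\ol{\beta^6_{3,4}}$. The differential of $l(\beta)-l(\ga_3)$ is nonzero there.
\end{lemma}

\begin{proof}
For $x>0$ take the right-angled pentagon with consecutive sides $r,h,y,x,k$, where the base $r$ has $\sinh r=1$. The pentagon formulae \cite{Bus} give
\[
\sinh x\sinh y=\sqrt2,\qquad \sinh h=\cosh x,\qquad \sinh k=\cosh y.
\]
Thus $k>y$, and every point of the side $x$ is at distance more than $y$ from the base. Label the vertices $h\cap y$, $y\cap x$, $x\cap k$ by $\omega_3,\omega_2,\omega_1$. Take a second such pentagon, with sides $r,h',y',x',k'$ and corresponding vertices $\omega_4,\omega_5,\omega_6$. Choose $x<x'$, both small.

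Glue the bases so that $h$ continues $k'$ and $k$ continues $h'$. We get a right-angled hexagon with vertices $\omega_1,\omega_2,\omega_3,\omega_6,\omega_5,\omega_4$ in this order. Let $\cO$ be its double. Take $\ga_1,\ga_2,\ga_4,\ga_5$ to be sides of the hexagon, $\ga_3$ the diagonal $\omega_3\omega_4$ in the front copy, and $\ga_6$ the diagonal $\omega_6\omega_1$ in the back copy. Folding $\cO$ onto the hexagon shows that an arc is at least as long as the straight segment between its ends, with equality only for copies of that segment.

As $x'\to0$ we have $y,y'\to\infty$, while $l(\ga_3)$ stays between $h$ and $h+r+h'$. So the inequalities in (1) are strict. An arc from $\omega_1$ to $\omega_3$ is longer than $y=l(\ga_2)$, because of the right angle at $\omega_2$. So is an arc from $\omega_1$ or $\omega_2$ to $\omega_4$, $\omega_5$ or $\omega_6$, because it must reach the base. Hence the inequalities in (2) are strict. In the same way, arcs from $\omega_4$ to $\omega_6$, and from $\omega_3$ to $\omega_5$ or $\omega_6$, are longer than $y'=l(\ga_4)>l(\ga_3)$.

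There remain the arcs from $\omega_3$ to $\omega_4$. Apart from $\ga_3$, the only shortest one is the back diagonal $\beta$. It crosses $\ga_6$ once and no other $\ga_j$, so it is $\beta^6_{3,4}$ or $\ol{\beta^6_{3,4}}$. The doubled base is a closed geodesic, which $\ga_3$ and $\beta$ cross at supplementary angles different from $\pi/2$. Twisting along it changes their lengths at opposite nonzero rates.
\end{proof}

The next lemma is the cut-and-paste that we need in arbitrary genus.

\begin{lemma}\label{paste}
In a standard chain, let $\alpha\neq\ga_j$ be a competitor of $\ga_m$, where $m\leq j$. Suppose a subarc of $\alpha$ disjoint from $\ga_1,\dots,\ga_{j-1}$ meets $\ga_j$ in three points. Then there are competitors $\alpha'$ of $\ga_m$ and $\ga'$ of $\ga_j$ such that
\[
l(\alpha')+l(\ga')<l(\alpha)+l(\ga_j),\qquad i(\alpha',\ga_j),\ i(\ga',\ga_j)<i(\alpha,\ga_j),
\]
and $i(\alpha',\ga_k)\leq i(\alpha,\ga_k)$ for $k<j$.
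\end{lemma}

\begin{proof}
At most one class in the span of $[\ga_1],\dots,[\ga_{k-1}]$ has the same intersection numbers with $\ga_1,\dots,\ga_{k-1}$ as $\ga_k$ has. For odd $k$ this holds because the intersection form on the span is nondegenerate. For even $k$ there is no such class, because $[\ga_1]+[\ga_3]+\dots+[\ga_{k-1}]$ pairs trivially with the span but not with $\ga_k$. Call the class $z_k$ when it exists.

The three points lie on a subarc of $\ga_j$ that avoids the earlier curves. Each pair of them bounds an interval $u$ in the subarc of $\alpha$ and an interval $v$ in the subarc of $\ga_j$. The three classes $[u\cup v]$ sum to zero, so they cannot all lie in a set of at most two nonzero classes. We may therefore choose a pair with $[u\cup v]$ different from $[\alpha]+z_m$ and from $[\ga_j]+z_j$.

Exchange $u$ and $v$. The two new closed curves meet $\ga_1,\dots,\ga_{j-1}$ just where $\alpha$ and $\ga_j$ did. By our choice, their classes are independent of the first $m-1$ and the first $j-1$ curves of the chain respectively. Round their corners, which reduces the total length, and push the parts lying along $\ga_j$ slightly to one side. On each curve this leaves at most one crossing with $\ga_j$ in place of the two chosen points.

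Finally smooth each self-crossing in the way that keeps the curve connected. This preserves the homology class, and can be done without adding length or crossings with $\ga_1,\dots,\ga_j$. The geodesics isotopic to the two resulting simple curves are $\alpha'$ and $\ga'$.
\end{proof}

For the lower bound we use arcs on a punctured sphere. Let $g\geq7$ and $n=g+1$, and let $X$ be a sphere with punctures $P_1,\dots,P_n$. In a complete hyperbolic metric of finite area, an \emph{arc} is a simple geodesic between two punctures. Lengths are measured between the horocycles of length 1. Fix disjoint arcs $a_1$ and $b$ from $P_1$ to $P_2$ which divide the sphere into a disc $L$ containing $P_4$ and a disc $R$ containing $P_3,P_5,\dots,P_n$. For $5\leq j\leq n$ choose disjoint nested curves $c_j\subset R$, with $c_j$ enclosing $P_3,P_5,\dots,P_j$.

We choose a metric as follows. Take a pentagon with consecutive ideal vertices $P_1,P_4,P_2$ and two right angles joined by a very short side, close to a fixed ideal quadrilateral. Double it along its other four sides. This is the part of $X$ outside $c_n$, and $a_1,b$ are the two copies of the diagonal $P_1P_2$. Extend the metric inside $c_n$ in any way.

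For $\theta=(\theta_5,\dots,\theta_n)\in\R^{n-4}$, let $X(\theta)$ be obtained by twisting through $\theta_j-\theta_{j+1}$ full turns along each $c_j$, where $\theta_{n+1}=0$. Adding 1 to $\theta_j$ changes $X(\theta)$ by the mapping class $\psi_j$ that pushes $P_j$ once round a loop parallel to $c_j$. For every $\theta$, the arcs $a_1$ and $b$ are precisely the shortest paths from $P_1$ to $P_2$. This is because paths meeting $c_n$ are long, and all other paths fold onto the pentagon.

A \emph{greedy path} is a sequence of arcs $a_1,a_2,\dots,a_g$, beginning with the given $a_1$, in which each further $a_k$ is a shortest arc from $P_k$ to $P_{k+1}$ disjoint from its predecessors. Call an integer sequence $d=(d_2,\dots,d_g)$ \emph{admissible} if
\[
d_2=0,\qquad d_3=d_4=1,\qquad d_k\ \text{is even and}\ \ 2\leq d_k\leq d_{k-1}+d_{k-2}\quad(k\geq5).
\]

\begin{theorem}\label{greedy}
For every admissible $d$ there is a $\theta$ such that $X(\theta)$ has a unique greedy path, and this path satisfies $i(a_k,b)=d_k$ for $2\leq k\leq g$.
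\end{theorem}

The proof is given at the end of Section~\ref{proofs}. Erickson and Nayyeri \cite{EN} showed earlier that shortest non-crossing walks in the plane can have exponential complexity. We need to realise many prescribed patterns, and to do so in constant curvature. Admissible sequences are a variant of the sub-Fibonacci sequences of Fishburn and Roberts \cite{FR}. A rough count will be enough.

\begin{lemma}\label{count}
There are at least $\varphi^{(g-2)(g-3)/2}/(g!)^2$ admissible sequences.
\end{lemma}

\begin{proof}
Put $d_k=2t_k$ for $k\geq5$, with $t_5=t_6=1$. For $k\geq7$ let $t_k$ be any integer between $(1-1/k)(t_{k-1}+t_{k-2})$ and $t_{k-1}+t_{k-2}$. Induction gives $t_k\geq\varphi^{k-3}/k$. So there are at least $\varphi^{k-3}/k^2$ choices at step $k$. This quantity is less than 1 for $k=4,5,6$, and the product over $4\leq k\leq g$ gives the bound.
\end{proof}

\section{The proofs}\label{proofs}

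\begin{proof}[Proof of Theorem~\ref{two}]
For each inequality we find a point where it is an equality, the difference of its two lengths has nonzero differential, and the other 26 are strict. This gives the first assertion and 27 distinct sides. Theorem~\ref{griffiths} and Lemma~\ref{sides} then give the rest.

Reversing the orientation exchanges barred and unbarred arcs. It fixes five of the inequalities and pairs off the other 22, so there are 16 cases. Lemma~\ref{hexagon} settles one. For the other fifteen, label the vertices of $\Oct$ by $1,\dots,6$ in one of three ways, with antipodal pairs
\[
\mathrm{A}:\ 16,\ 24,\ 35;\qquad \mathrm{B}:\ 14,\ 26,\ 35;\qquad \mathrm{C}:\ 14,\ 25,\ 36.
\]
In each case take $\ga_1,\dots,\ga_5$ to be the edges $12,23,34,45,56$. In B and C the edge $16$ is $\ga_6$, and each remaining edge $jk$ is $\beta_{j,k}$ or $\ol{\beta_{j,k}}$. In A the arc $\ga_6$ passes through the faces $125$ and $256$. The edge $25$ is then $\beta^6_{2,5}$ or $\ol{\beta^6_{2,5}}$, and each remaining edge $jk$ is again $\beta_{j,k}$ or $\ol{\beta_{j,k}}$.

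An inequality whose right side is not the length of an edge is strict near $\Oct$. The derivatives of the others are those of the following conditions that involve only edges:
\begin{equation}\label{linear}
\begin{gathered}
u_{12}\leq u_{23},u_{34},u_{45},u_{56};\qquad
u_{23}\leq u_{13},u_{14},u_{15},u_{16},u_{24},u_{25},u_{26};\\
u_{34}\leq u_{35},u_{36};\qquad u_{45}\leq u_{46}.
\end{gathered}
\end{equation}
Each row of the table is a vector $u$, with dots at the antipodal pairs.
\[
\setlength{\arraycolsep}{3.6pt}
\begin{array}{cc|rrrrr|rrrrrrr|rr|r}
&\text{equality}&12&23&34&45&56&13&14&15&16&24&25&26&35&36&46\\ \hline
\mathrm A&12,23&-3&-3&0&-2&-2&2&2&-1&\cdot&\cdot&5&1&\cdot&1&0\\
\mathrm A&12,45&-2&-1&0&-2&-1&0&2&0&\cdot&\cdot&3&0&\cdot&1&0\\
\mathrm A&12,56&-3&0&-2&0&-3&1&1&1&\cdot&\cdot&2&1&\cdot&1&1\\
\mathrm A&23,13&-3&0&-1&-1&-2&0&2&1&\cdot&\cdot&2&1&\cdot&1&0\\
\mathrm A&23,14&-4&0&-2&0&-3&3&0&1&\cdot&\cdot&2&2&\cdot&-1&2\\
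\mathrm A&23,15&-3&0&-1&-1&-1&1&2&0&\cdot&\cdot&2&1&\cdot&0&0\\
\mathrm A&23,25&-9&2&-3&-1&-4&3&3&3&\cdot&\cdot&2&5&\cdot&-2&1\\
\mathrm A&23,26&-3&0&-1&-2&-2&1&1&1&\cdot&\cdot&3&0&\cdot&0&2\\
\mathrm A&34,36&-4&0&-1&-1&-2&2&1&1&\cdot&\cdot&2&2&\cdot&-1&1\\
\mathrm A&45,46&-3&0&-1&0&-2&1&1&1&\cdot&\cdot&1&2&\cdot&0&0\\ \hline
\mathrm B&12,34&-3&-1&-3&0&-2&3&\cdot&0&0&2&2&\cdot&\cdot&1&1\\
\mathrm B&23,16&-3&0&-1&-2&-2&1&\cdot&2&0&1&2&\cdot&\cdot&0&2\\
\mathrm B&23,24&-5&0&-2&-2&-4&3&\cdot&1&1&0&5&\cdot&\cdot&-1&4\\
\mathrm B&23,25&-4&0&-1&-2&0&1&\cdot&2&1&4&0&\cdot&\cdot&0&-1\\ \hline
\mathrm C&34,35&-7&0&-1&-3&0&2&\cdot&4&1&6&\cdot&1&-1&\cdot&-2
\end{array}
\]
In every row the four entries at each vertex sum to zero, so $u\in V$. The indicated condition of \eqref{linear} is an equality and all the others are strict. By Lemma~\ref{oct} the difference of the two indicated lengths has nonzero differential near $\Oct$, and its zero set contains a path leaving $\Oct$ with velocity $u$. Points of this path at small positive times have the required properties.
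\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{growth}]
We claim that a standard chain which is not minimal violates an inequality \eqref{maskit} with $i(\alpha,\ga_j)\leq3^j$ for all $j$.

Let $m$ be the largest index for which $\ga_m$ has a shorter competitor. Among these shorter competitors choose $\alpha$ with $i(\alpha,\ga_m)$ least, and subject to this with $l(\alpha)$ least. We may assume that $\alpha$ is not in the chain.

The hypothesis of Lemma~\ref{paste} cannot hold for any $j\geq m$. If $j=m$, one of $\alpha',\ga'$ would be shorter than $\ga_m$ and would meet it less often than $\alpha$ does. If $j>m$, then $l(\ga')\geq l(\ga_j)$ by the choice of $m$. So $\alpha'$ would be shorter than $\alpha$, with $i(\alpha',\ga_m)\leq i(\alpha,\ga_m)$.

Let $Q_j=\alpha\cap(\ga_1\cup\dots\cup\ga_j)$, with a base point of $\alpha$ added if $m=1$. Then $|Q_{m-1}|=1$. For $j\geq m$ each component of $\alpha\setminus Q_{j-1}$ meets $\ga_j$ at most twice, so $|Q_j|\leq3|Q_{j-1}|$. This proves the claim.

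It remains to count such curves. The chain is a graph with $2g-1$ vertices and $4g-2$ edges, whose complement is a polygon. Add $8g-7$ diagonals to triangulate it. In general position $\alpha$ consists of fewer than $3^{2g+1}$ chords of the polygon, and each can be drawn to meet each diagonal at most once. In the surface punctured at the vertices, a simple closed curve is determined by its intersection numbers with the $12g-9$ edges. Allowing for the choice of $m$, we get
\[
N_g\leq2g\cdot3^{(2g+1)(12g-9)}\leq3^{24g^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{growth}]
The bound is less than 1 for $g\leq6$, so let $g\geq7$. By Lemmas~\ref{sides} and~\ref{count} it is enough to find a different side for each admissible $d$.

Take $X(\theta)$ and $a_1,\dots,a_g$ from Theorem~\ref{greedy}. The lengths of disjoint arcs can be varied independently on a surface with chosen horocycles \cite{Pen}, and $l(a_1)-l(b)$ does not depend on the horocycles. So there is a path of metrics $Y_s$, $-1\leq s\leq1$, close to $X(\theta)$, with $l(a_1)<l(b)$ on $Y_{-1}$ and $l(b)<l(a_1)$ on $Y_1$. We take it so close that on every $Y_s$ the greedy path is still uniquely $a_1,\dots,a_g$, and all other arcs from $P_1$ to $P_2$ are longer than both $a_1$ and $b$.

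Fix $0<w_2<w_3<\dots<w_n<w_1$ and put $\varepsilon_k=e^{-w_kT}$. In $Y_s$ and $Y_{-1}$ replace each cusp $P_k$ by a boundary geodesic of length $\varepsilon_k$, keeping the other Fenchel--Nielsen coordinates. Call the results $\Sigma^+$ and $\Sigma^-$. Glue corresponding boundaries, continuously in $s$. We obtain closed surfaces $\cS_{s,T}$ of genus $g$, with short geodesics $e_1,\dots,e_n$.

A geodesic that crosses $e_k$ and $e_{k+1}$ once each, and no other $e_j$, has one half in each of $\Sigma^\pm$. The halves determine arcs $u^\pm$ from $P_k$ to $P_{k+1}$, and we call $(u^+,u^-)$ its \emph{type}.

\begin{lemma}\label{closed}
For large $T$ and all $s$, every minimal chain on $\cS_{s,T}$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $\ga_1=e_1$, and $\ga_2$ has type $(a_1,a_1)$ or $(b,a_1)$. It has the first type if $s=-1$ and the second if $s=1$.
\item[\rm(ii)] If $\ga_2$ has the first type, then $\ga_{2k-1}=e_k$ and $\ga_{2k}$ has type $(a_k,a_k)$ for $1\leq k\leq g$.
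\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to argue along a sequence with $T\to\infty$ and $s\to s_0$. Let $l^+,l^-$ denote length in $Y_{s_0},Y_{-1}$, and put $W_k=2\log(2/\varepsilon_k)$. We use two standard consequences of the collar lemma and the convergence of thick parts \cite{Bus}. First, the $e_k$ are the only geodesics whose lengths tend to zero, and every geodesic satisfies
\begin{equation}\label{collar}
l(\beta)\geq\sum_k W_k\,i(\beta,e_k).
\end{equation}
Second, the common perpendicular in $\Sigma^\pm$ representing an arc $u$ from $P_k$ to $P_{k+1}$ has length
\begin{equation}\label{perp}
\tfrac12(W_k+W_{k+1})+(1+o(1))\,l^\pm(u),
\end{equation}
uniformly in $u$. In particular $\ga_1=e_1$.

We now use induction on $k$. Suppose the chain has the form in (ii) up to $\ga_{2k-1}=e_k$. Suppose also that each earlier $\ga_{2j}$ is homotopic to its two perpendiculars joined by segments of length $o(1)$ along $e_j$ and $e_{j+1}$. Let $\mu^\pm$ be the least $l^\pm$-length of an arc from $P_k$ to $P_{k+1}$ disjoint from $a_1,\dots,a_{k-1}$.

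Take perpendiculars representing arcs of lengths $\mu^\pm$. They are disjoint from the earlier perpendiculars. Join them along $e_{k+1}$ by a segment of length at most $\varepsilon_{k+1}$, and do the same along $e_1$ if $k=1$. If $k>1$, join them across a thin annulus round $e_k$ so as to avoid $\ga_{2k-2}$. This takes a segment at most $\varepsilon_k$ longer than the one used by $\ga_{2k-2}$. The result is a competitor, so
\begin{equation}\label{upper}
l(\ga_{2k})\leq W_k+W_{k+1}+\mu^++\mu^-+o(1).
\end{equation}

The curve $\ga_{2k}$ crosses $e_k$ once and misses $e_1,\dots,e_{k-1}$. Since $\sum[e_j]=0$, it crosses some $e_j$ with $j>k$. By \eqref{collar}, \eqref{upper} and the order of the $w_j$, it crosses $e_{k+1}$ once and no later $e_j$. By \eqref{perp} and \eqref{upper}, its type satisfies $l^\pm(u^\pm)=\mu^\pm$ for large $T$. This gives the types stated in (i) and (ii).

It also shows that each half of $\ga_{2k}$ has length $\lambda=D+o(1)$, where $D\to\infty$ is the length of its perpendicular. In the universal cover let $x,y$ be the distances from the ends of this half to the feet of the perpendicular. Then
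\[
\cosh\lambda=\cosh D\cosh x\cosh y\pm\sinh x\sinh y\geq(\cosh D-1)\cosh x\cosh y,
\]
so $x,y\to0$. Hence the joining segments of $\ga_{2k}$ have length $o(1)$. Finally, if $k<g$, then $e_{k+1}$ is the only one of the $e_j$ that continues the chain. So $\ga_{2k+1}=e_{k+1}$.
\end{proof}

Fix such a $T$. Minimal chains at points close to a given point are among the minimal chains at that point. So (i) and (ii) persist on a connected, relatively compact neighbourhood $\mathcal U$ of the path $\cS_{s,T}$, with only the first type occurring near one end and only the second near the other.

Only finitely many curves belong to chains that are minimal somewhere in $\mathcal U$. Away from the hypersurfaces on which two of them have equal length, the minimal chain is unique and locally constant. Distinct hypersurfaces meet in codimension at least two. So we can travel in $\mathcal U$ from near one end to near the other, crossing the hypersurfaces transversally and one at a time. At some crossing $x_d$ the minimal chain changes from a chain $\cC$ as in (ii) to one whose second curve $\alpha_d$ has type $(b,a_1)$.

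Near $x_d$ the chain $\cC$ is minimal exactly on a half-ball, and both chains are minimal on the bounding hypersurface. Change the marking so that $\cC$ is the fixed standard chain. Then $E(\ga_2,\alpha_d)$ is a side of $\cD_g$.

To distinguish these sides, let $\ga_{2g+1}$ be the core of the annulus complementary to $\ga_1\cup\dots\cup\ga_{2g-1}$. The odd curves $\ga_1,\ga_3,\dots,\ga_{2g+1}$ divide $\cS$ into two planar pieces, which in our construction are $\Sigma^\pm$. Suppose $\beta$ crosses $\ga_1$ and $\ga_3$ once each and misses the other odd curves. For $2\leq k\leq g$ let $I_k(\beta)$ be the sum, over the two pieces, of the intersection number of the half of $\beta$ with the half of $\ga_{2k}$, ends being free to slide along the boundary. The vector $I(\beta)$ depends only on $\beta$ and the fixed chain. In the construction for $d$ it equals $0$ on type $(a_1,a_1)$ and $d$ on type $(b,a_1)$.

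Suppose $E(\ga_2,\alpha_d)=E(\ga_2,\alpha_{d'})$. Then at $x_d$ the curve $\alpha_{d'}$ is a shortest competitor of $\ga_2$, so it is the second curve of a minimal chain. By (i), $d'=I(\alpha_{d'})$ is $0$ or $d$. Since $d'_3=1$, we have $d'=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{greedy}]
We first draw the required path, and then show that $\theta_{k+1}$ can be used to put $P_{k+1}$ in the correct place relative to the earlier arcs. The parameters affect one another, so they are chosen together at the end.

The set of $\theta$ at which a given sequence of isotopy classes is greedy is closed. Only finitely many sequences are greedy somewhere on a given compact set.

For $4\leq k\leq n$ let $X_k$ be $X$ with $P_{k+1},\dots,P_n$ filled in. The \emph{$k$-diagram} of a path is the drawing of $b,a_1,\dots,a_{k-1}$ in $X_k$, up to isotopies of $X_k$ preserving $a_1$ and $b$. For geodesic arcs it depends only on their isotopy classes in $X$, since the drawing moves by an isotopy as $\theta$ varies.

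The arcs $a_j$ cut $b$ into \emph{segments}. These cut the disc complementary to $a_1\cup\dots\cup a_{k-1}$ into \emph{faces}. The dual graph is a tree, whose vertices lie alternately in $L$ and $R$. We root it at the unique face incident to $P_k$.

In a greedy path, $a_k$ crosses each segment left by its predecessors at most once. Otherwise we could replace the part of $a_k$ between its first and last crossings of the segment by part of the shortest path $b$, and then round the corners to get a shorter arc. In the same way $a_2$, which shares an end with $b$, does not cross $b$. Hence $a_3$ crosses $b$ exactly once, and all greedy paths have the same 4-diagram $G_4$. In general $a_k$ follows the path in the tree from the root to the face containing $P_{k+1}$. This determines $a_k$ up to isotopy preserving the earlier drawing.

\medskip\noindent\emph{The required diagrams.}
We construct $G_5,\dots,G_n$ so that the tree of $G_k$ has two edge-disjoint paths from the root, of lengths $d_{k-1}+d_{k-2}$ and $d_{k-1}$. This holds for $G_4$. Given $G_k$, let $\Phi$ be the face at distance $d_k$ along the first path. By the parity of $d_k$ it lies in $R$.

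Fix a lift $\wt P$ of $P_{k+1}$ to the universal cover $\wt X_k$. Let $\wt R$ be the component of the preimage of $R$ that contains it. Call the lifts of the arcs \emph{lines}, and the lifts of faces in $\wt R$ \emph{chambers}. If a path has diagram $G_k$, lifting the isotopy identifies its lines and chambers with those of $G_k$; corresponding lines have the same ends. The chamber of $G_k$ that then contains $\wt P$ is the \emph{position} of the path.

The diagram and the position determine the drawing of $b,a_1,\dots,a_{k-1}$ in $X_{k+1}$. Indeed, carry one such drawing to another by an isotopy of $X_k$, and then return the image of $P_{k+1}$ to its place within its face. If the positions agree, the track of $P_{k+1}$ is null-homotopic in $R\cap X_k$, so the isotopy can be chosen to fix $P_{k+1}$.

The mapping class $\psi_{k+1}$ preserves $k$-diagrams, and changes positions by a deck transformation $h$ corresponding to its loop. In $X_k$ that loop is parallel to $\partial R$. So $h$ translates along a bi-infinite string $\Lambda$ of lifts of $a_1$ and $b$ in the boundary of $\wt R$. Choose a segment of $b$ bounding $\Phi$, and an end of it where some $a_j$ crosses $b$. Lift these to $\Lambda$. We obtain a chamber $\Omega$ over $\Phi$, and a line $\ell$ that bounds $\Omega$ and crosses $\Lambda$.

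Define $G_{k+1}$ by taking the position $\Omega$ and drawing $a_k$ along the tree to $P_{k+1}$. This arc crosses $d_k$ segments and cuts each in two. It cuts in two each face on its way, except for $\Phi$, which is only slit and becomes the new root. The two banks of $a_k$ give edge-disjoint paths of length $d_k$ from the new root to the two halves of the old root. One of them continues along the old second path. This gives lengths $d_k+d_{k-1}$ and $d_k$, as required.

\medskip\noindent\emph{Ties.}
A metric may have several greedy paths. The next lemma shows that their positions cannot be far apart. It uses the exchange argument for shortest curves, as in Freedman, Hass and Scott \cite{FHS}.

\begin{lemma}\label{flip}
For a greedy path, any two lines in $\wt X_k$ meet at most once. If two greedy paths in the same metric have diagram $G_k$, then at most one line separates their positions.
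\end{lemma}

\begin{proof}
Call a path in $X$ between two of $P_1,\dots,P_k$ \emph{taut} if it is shortest among all paths in $X$, simple or not, homotopic to it in $X_k$. Each class contains a taut path, and tautness is unaffected by shrinking the horocycles used to measure length.

Two distinct lifts to $\wt X_k$ of taut paths cannot meet twice. Nor can they meet and also share an end. In either case we could exchange the parts in between and round the corners, reducing the total length without changing either class. So two such lifts are disjoint unless their ends are four distinct points, linked on the circle at infinity.

The arcs $a_1$ and $b$ are taut. Suppose that $j<k$ and that $a_1,\dots,a_{j-1}$ are taut, and let $a$ be a taut path homotopic to $a_j$ in $X_k$. Its lifts have the same ends as those of $a_j$. By the previous paragraph $a$ is simple and disjoint from $a_1,\dots,a_{j-1}$. Hence $l(a_j)\leq l(a)$, and $a_j$ is taut. This proves the first assertion.

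Now take two greedy paths. A line separating their positions is a lift of some $a_j$. Its two realisations are disjoint lines with common ends, and $\wt P$ lies in the strip between them. Suppose two lines do this. Their pairs of ends are different and unlinked, so the boundaries of the two strips are disjoint. As both strips contain $\wt P$, one contains a boundary line of the other. But a line contained in a strip has the same ends as the strip, a contradiction.
\end{proof}

\noindent\emph{Choosing the parameters.}
For $4\leq k\leq g$ we define two closed sets of parameters. Put $\theta\in F_k^-$ if some greedy path in $X(\theta)$ has diagram $G_k$ and a position separated from $\Omega$ by $\ell$. Put $\theta\in F_k^+$ if some greedy path has diagram $G_k$ and a position on the same side of $\ell$ as $\Omega$, but different from $\Omega$. We claim:
\begin{enumerate}
\item[(a)] $F_k^-$ and $F_k^+$ are disjoint.
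\item[(b)] If $\theta_5,\dots,\theta_k$ are confined to a bounded set and $M$ is large, then one of the conditions $\theta_{k+1}=\pm M$ excludes $F_k^-$ and the other excludes $F_k^+$, whatever the later coordinates are.
\end{enumerate}
We may assume that $G_k$ is the diagram of some greedy path, since otherwise both sets are empty. By Lemma~\ref{flip}, a line that leaves $\wt R$ never returns. So the chambers form a tree, with one edge for each line meeting $\wt R$. Positions of the two kinds above are separated both by $\ell$ and by another line bounding $\Omega$. Thus (a) follows from Lemma~\ref{flip}.

For (b), note that $\ell$ meets $\Lambda$ only once. Otherwise $\ell\cap\wt R$ would project to a simple arc cutting off from $R$ a disc with no puncture in its interior. The rest of the boundary of this disc cannot lie in $b$, by Lemma~\ref{flip}, so it contains $P_2$. The disc then contains $a_2$, and hence $P_3$, a contradiction.

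So $\ell$ separates the two ends of $\Lambda$. Given any chamber $\Omega'$, join it to $\Lambda$ by a compact path. Only finitely many translates of this path by powers of $h$ meet $\ell$. Therefore $h^t\Omega'$ lies on one fixed side of $\ell$ for all large positive $t$, and on the other for all large negative $t$.

When $\theta_5,\dots,\theta_k$ are bounded and the remaining coordinates lie in $[0,1]$, only finitely many positions occur. Adding an integer to $\theta_j$ with $j>k+1$ changes neither $k$-diagrams nor positions. Adding an integer $t$ to $\theta_{k+1}$ applies $h^t$ to the positions. This proves (b).

Use (b) to choose $M_5,\dots,M_n$ in turn, and let $Q=\prod_j[-M_j,M_j]$. By (a), (b) and Urysohn's lemma there are continuous functions $f_k\colon Q\to\R$, for $4\leq k\leq g$, such that $f_k$ is negative on $F_k^-\cap Q$ and on one of the faces $\theta_{k+1}=\pm M_{k+1}$, and positive on $F_k^+\cap Q$ and on the opposite face. The Poincar\'e--Miranda theorem \cite{Mir} states that continuous functions on a box, one for each coordinate and each of opposite signs on the corresponding pair of faces, have a common zero. Let $\theta$ be such a zero. It lies in none of the sets $F_k^\pm$.

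Every greedy path in $X(\theta)$ has diagram $G_4$. If it has diagram $G_k$, then its position is $\Omega$, so it has diagram $G_{k+1}$. Hence every greedy path has diagram $G_n$. Since $X_n=X$, the greedy path is unique. Its geodesic arcs $a_k$ cross $b$ exactly $d_k$ times.
\end{proof}

\end{document}
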